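\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{algorithm}[definition]{Algorithm}
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\newcommand*{\set}[1]{\{#1\}}
\newcommand*{\gset}[2]{\{\,#1:#2\,\}}
\newcommand*{\elt}[1]{\overline{#1}}
\newcommand*{\rev}{\mathrm{rev}}
\newcommand*{\bigO}{\mathcal{O}}
\DeclareMathOperator{\cut}{cut}

\begin{document}

\title{Decision problems for word-hyperbolic semigroups:\\ shorter proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  This paper simplifies the proofs of the principal theorems of Cain \& Pfeiffer on word-hyperbolic semigroups. A single
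  reduction, using Rees quotients of a free semigroup, shows that isomorphism, automaticity, biautomaticity, and the
  asynchronous versions of the last two are all undecidable. Isomorphism remains undecidable when one of the two
  semigroups is fixed. The word problem is solved in polynomial time by multiplying letters from left to right and
  keeping a shortest representative. As in the original result, the polynomial depends on the word-hyperbolic structure.
  It is shown that no one polynomial in the size of the whole input suffices unless $\mathrm{P} = \mathrm{NP}$.
\end{abstract}

\section{Introduction}

Gilman proved that a group is hyperbolic precisely when its multiplication table, written in terms of a suitable regular
language of representatives, is context-free \cite{gilman}. Duncan \& Gilman took this property as the definition of a
word-hyperbolic semigroup \cite{dg}. Hoffmann et al.\ showed that such a semigroup has word problem soluble in
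exponential time, but need not be even asynchronously automatic \cite[Theorem~3.8, Example~7.7]{hkot}.

Cain \& Pfeiffer \cite{cp} made a systematic study of decision problems for these semigroups. Their main negative
results are that the isomorphism problem, which is decidable for hyperbolic groups \cite{dahmani}, is undecidable, and
that four forms of automaticity are undecidable \cite[Theorems~5.5 \&~5.6]{cp}. Their main positive result is a
polynomial-time solution of the word problem \cite[Theorem~7.1]{cp}. This paper reproves these three theorems, assuming
only textbook facts about formal languages.

The original undecidability proofs have four ingredients: a theorem of Cain \& Maltcev on confluent context-free monadic
rewriting systems \cite{cm}; an analysis of the isomorphisms between two semigroups; a change-of-generators theorem for
asynchronous automatic structures \cite[Proposition~4.1]{hkot}; and the undecidability of both universality and
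regularity for context-free languages. (Brough, Cain \& Pfeiffer build related examples from the same rewriting theorem
\cite[\S\S~3--4]{bcp}.) Of all this, Section~\ref{sec:undec} retains only the undecidability of universality. It turns a
grammar into a semigroup that is one fixed biautomatic semigroup if the grammar generates every word, and is not
asynchronously automatic otherwise. This settles all five problems at once.

Two ideas in that section come from \cite[Lemma~5.4]{cp}: a word is made zero when it contains a member of a given
language between delimiters, and the representatives of zero in an asynchronous automatic structure form a regular
language. The way a failure of universality is converted into a failure of regularity is due to Greibach
\cite{greibach}.

The original algorithm for the word problem converts the grammar to quadratic Greibach normal form and then applies a
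multiplication algorithm of Hoffmann et al.\ in logarithmically many rounds, tracking lengths and running times through
each round. Section~\ref{sec:wp} shows that multiplying by one letter at a time is already fast enough, provided that
a shortest representative is kept. The length of such a representative depends only on the element, so it can be
estimated using a bracketing that the algorithm never computes.

The paper closes with a question left open by both approaches (Section~\ref{sec:open}).

\section{Preliminaries}

For regular and context-free languages, including the normal forms of Chomsky and Greibach and the
Cocke--Younger--Kasami (CYK) algorithm, see \cite{hu}; for rational relations, see \cite{berstel}. The empty word is
$\varepsilon$, the reversal of $u$ is $u^\rev$, maps are written on the right, and logarithms have base~$2$. When an
alphabet represents generators of a semigroup, $\elt{u}$ is the element represented by the word $u$. The following
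definitions are those used in \cite{cp}.

\begin{definition}
  An \emph{interpreted word-hyperbolic structure} $\Sigma$ for a semigroup $S$ consists of a finite alphabet $A$ whose
  letters represent distinct generators of $S$, a regular language $L \subseteq A^+$ that maps onto $S$ and for which
  the \emph{table}
  \[
    M = \gset{u\#_1v\#_2w^\rev}{u,v,w \in L,\ \elt{u}\,\elt{v} = \elt{w}}
  \]
  is context-free, and a map $\alpha : A \to L$ with $\elt{a\alpha} = \elt{a}$ for all $a \in A$. Here $\#_1$ and $\#_2$
  are symbols outside $A$.
\end{definition}

An algorithm receives $\Sigma$ as an automaton for $L$, a grammar for $M$, and the list of words $a\alpha$. Every
structure constructed below has $A \subseteq L$, with $\alpha$ the inclusion.

A relation on words is \emph{right-synchronous} if it becomes a regular language over an alphabet of pairs when the
shorter word of each pair is padded on the right with a new symbol. \emph{Left-synchronous} relations are defined by
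padding on the left.

\begin{definition}
  Let $C$ be a finite alphabet representing generators of $S$, and let $L \subseteq C^+$ be a regular language mapping
  onto $S$. For $a \in C \cup \set{\varepsilon}$, put
  \[
    L_a = \gset{(u,v) \in L \times L}{\elt{ua} = \elt{v}}, \qquad
    {}_aL = \gset{(u,v) \in L \times L}{\elt{au} = \elt{v}}.
  \]
  The semigroup $S$ is
  \begin{itemize}
  \item \emph{automatic} if, for some $(C,L)$, all $L_a$ are right-synchronous;
  \item \emph{biautomatic} if, for some $(C,L)$, all $L_a$ and ${}_aL$ are both right- and left-synchronous;
  \item \emph{asynchronously automatic} if, for some $(C,L)$, all $L_a$ are rational;
  \item \emph{asynchronously biautomatic} if, for some $(C,L)$, all $L_a$ and ${}_aL$ are rational.
  \end{itemize}
\end{definition}

These four properties are invariant under isomorphism. Since synchronous relations are rational, biautomaticity implies
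all of them, and each of them implies asynchronous automaticity.

For $P \subseteq A^+$, write $\cut(P) = \gset{u\#_1v}{u,v \in A^+,\ uv \in P}$. A Chomsky normal form grammar for $P$
yields a grammar for $\cut(P)$ as follows. Introduce a primed copy of each non-terminal, add
$X' \to Y'Z \mid Y\#_1Z \mid YZ'$ for each production $X \to YZ$, and prime the start symbol.

\section{Isomorphism problem \& automaticity}
\label{sec:undec}

This section derives all the undecidability results from one classical theorem. Let $B = \set{a,b}$.

\begin{theorem}[{\cite{bps}; see \cite[Theorem~8.11]{hu}}]
  \label{thm:universal}
  It is undecidable whether a context-free grammar over $B$ generates $B^*$.
\end{theorem}

(The version for an arbitrary alphabet $C$ implies this one: take an injective homomorphism $\theta : C^* \to B^*$ and
replace $K \subseteq C^*$ by $K\theta \cup (B^* - C^*\theta)$.)

Let $A$ be a finite alphabet and let $I$ be a non-empty ideal of $A^+$, so that $A^*IA^* \subseteq I$. The \emph{Rees
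  quotient} $A^+/I$ is obtained by collapsing $I$ to a zero. Thus, for $u,v \in A^+$,
\begin{equation}
  \label{eq:rees}
  \elt{u} = \elt{v} \iff u = v \ \text{ or } \ u,v \in I.
\end{equation}

\begin{lemma}
  \label{lem:rees}
  Let $I$ be a non-empty ideal of $A^+$ with $I \cap A = \emptyset$, and let $S = A^+/I$.
  \begin{enumerate}
  \item If $I$ is context-free, then $S$ has an interpreted word-hyperbolic structure with $L = A^+$, computable in
    polynomial time from a grammar for $I$.
  \item If $I$ is regular, then $S$ is biautomatic.
  \item If $S$ is asynchronously automatic, then $I$ is regular.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \begin{enumerate}
  \item By \eqref{eq:rees}, distinct letters represent distinct elements, and the table for $L = A^+$ is
    \[
      M_I = \gset{u\#_1v\#_2(uv)^\rev}{u,v \in A^+} \;\cup\; \cut(I)\,\#_2\,I^\rev.
    \]
    The first set is generated from $X$ by the productions $X \to eXe \mid e\#_1Ye$ and $Y \to eYe \mid e\#_2e$, for
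    $e \in A$. A grammar for the second comes directly from a Chomsky normal form grammar for $I$.

  \item Take $L = A^+$ again. By \eqref{eq:rees}, for $e \in A \cup \set{\varepsilon}$,
    \begin{align*}
      L_e &= \gset{(u,ue)}{u \in L} \;\cup\; \bigl(\gset{u \in L}{ue \in I} \times I\bigr), \\
      {}_eL &= \gset{(u,eu)}{u \in L} \;\cup\; \bigl(\gset{u \in L}{eu \in I} \times I\bigr).
    \end{align*}
    Whichever side is padded, the first relation on each line is recognized by an automaton that remembers one letter.
    The second is a Cartesian product of regular languages, and is recognized by running two automata in parallel.

  \item Let $(C,L)$ witness asynchronous automaticity, and fix $z \in L$ representing zero. The set $Z$ of words in $L$
    representing zero is the image of $\set{z}$ under the rational relation $L_\varepsilon$, and so is regular. Let
    $h : C^+ \to A^+$ be a homomorphism sending each letter to a word that represents the same element of $S$. The words
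    in $L - Z$ represent exactly the non-zero elements, and each such element has only one representative in $A^+$.
    Hence $(L - Z)h = A^+ - I$, and so $I$ is regular. \qedhere
  \end{enumerate}
\end{proof}

Now take $A = \set{a,b,x}$. Let $J$ be the regular ideal of words containing at least two symbols $x$, and let
$T = A^+/J$. Put $P = \gset{a^nb^n}{n \geq 1}$, and for $K \subseteq B^*$ define the ideal
\[
  I_K = A^*xKxA^* \;\cup\; A^*xB^*xPA^*.
\]
It is non-empty and is contained in $J$.

\begin{lemma}
  \label{lem:dichotomy}
  If $K = B^*$, then $I_K = J$. If $K \neq B^*$, then $I_K$ is not regular.
\end{lemma}

\begin{proof}
  The first claim holds because $J = A^*xB^*xA^*$. For the second, fix $u \in B^* - K$. For $m,n \geq 1$, the word
  $xuxa^nb^m$ has just two symbols $x$, so it lies in $I_K$ exactly when $a^nb^m$ has a prefix in $P$; that is, when
  $m \geq n$. A deterministic automaton for $I_K$ would therefore reach different states on all the words $xuxa^n$.
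\end{proof}

\begin{theorem}
  \label{thm:undec}
  Given an interpreted word-hyperbolic structure for a semigroup $S$, each of the following is undecidable:
  \begin{enumerate}
  \item whether $S$ is isomorphic to the fixed word-hyperbolic semigroup $T$;
  \item whether $S$ is automatic (respectively, biautomatic, asynchronously automatic, asynchronously biautomatic).
  \end{enumerate}
  In particular, the isomorphism problem for word-hyperbolic semigroups is undecidable.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:rees}(1,2), $T$ is word-hyperbolic and biautomatic. Given a context-free grammar for
  $K \subseteq B^*$, write down a grammar for $I_K$, and use Lemma~\ref{lem:rees}(1) to compute a structure for
  $S = A^+/I_K$.

  If $K = B^*$, then $S = T$, and all five questions have the answer `yes'. If $K \neq B^*$, then $S$ is not
  asynchronously automatic, by Lemmata~\ref{lem:dichotomy} and~\ref{lem:rees}(3), and all five have the answer `no'. An
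  algorithm for any one of them would thus contradict Theorem~\ref{thm:universal}.
\end{proof}

\section{Word problem}
\label{sec:wp}

This section first solves the word problem, and then shows that the time bound must depend on the structure unless
$\mathrm{P} = \mathrm{NP}$.

\begin{theorem}
  \label{thm:wp}
  There is an algorithm that, given an interpreted word-hyperbolic structure $\Sigma$ and words $w,w' \in A^+$, decides
  whether $\elt{w} = \elt{w'}$. After a polynomial-time conversion of the grammar for $M$ to Chomsky normal form, it
  takes time $\bigO(n^{5+4\log c})$, where $n = |w| + |w'|$, and where $c$ and the implied constant depend only on
  $\Sigma$.
\end{theorem}

The corresponding bound in \cite[\S~7]{cp} is $\bigO(n^{5+5\log(c+1)}\log n)$, where the constants again depend on
$\Sigma$.

\begin{algorithm}
  \label{alg:wp}
  ~

  \textit{Input:} An interpreted word-hyperbolic structure $\Sigma$ and words $w,w' \in A^+$.

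  \textit{Output:} \emph{Yes} if $\elt{w} = \elt{w'}$, and \emph{No} otherwise.

  \textit{Method:}
  \begin{enumerate}
  \item If $w$ and $w'$ are both letters, answer according to whether $w = w'$. Otherwise, swap them if necessary so that
    $w = va$ with $v \in A^+$ and $a \in A$.
  \item Find words $p,r \in L$ representing $\elt{v}$ and $\elt{w'}$ as follows. To treat a word $a_1\cdots a_m$, set
    $r_1 = a_1\alpha$; for $i = 2,\ldots,m$, let $r_i$ be a shortest word with
    $r_{i-1}\#_1(a_i\alpha)\#_2r_i^\rev \in M$; and return $r_m$.
  \item Answer according to whether $p\#_1(a\alpha)\#_2r^\rev \in M$.
  \end{enumerate}
\end{algorithm}

For an element $s$ of the semigroup, let $\ell(s)$ be the least length of a word in $L$ representing $s$. Let
$d = \max_{a \in A}|a\alpha|$. The first inequality below is due to Hoffmann et al.\ \cite[Lemma~3.6]{hkot}, and is
reproved here. Repeated halving of a word appears in \cite[\S~4]{dg}, \cite[Lemma~11]{ht}, and \cite[Lemma~7.2]{cp}.

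\begin{lemma}
  \label{lem:length}
  There is a constant $c \geq 1$ such that $\ell(st) \leq c(\ell(s) + \ell(t))$ for all elements $s$ and $t$. For any
  such $c$ and any $u \in A^+$,
  \[
    \ell(\elt{u}) \leq 2cd\,|u|^{1+\log c}.
  \]
\end{lemma}

\begin{proof}
  Since $\varepsilon \notin M$, there is a grammar for $M$ in Greibach normal form \cite[Theorem~4.6]{hu}: every
  right-hand side is one terminal followed by a possibly empty string of non-terminals. Discard the non-terminals that
  derive no terminal word. Choose $k$ so that each right-hand side has length at most $k$ and each non-terminal derives
  some terminal word of length at most $k$.

  Let $p,q \in L$ be shortest representatives of $s,t$. Some word of $M$ begins with $p\#_1q\#_2$. After
  $m = |p| + |q| + 2$ steps, a leftmost derivation of that word reaches $p\#_1q\#_2$ followed by at most $km$
  non-terminals. Replace each of these by a word of length at most $k$ that it derives. The result lies in $M$, so
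  $\ell(st) \leq k^2m \leq 2k^2(|p| + |q|)$. Thus $c = 2k^2$ will do.

  Splitting $u$ into halves now shows, by induction on $j$, that $\ell(\elt{u}) \leq d(2c)^j$ whenever $|u| \leq 2^j$.
  Take $j = \lceil\log|u|\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
  By the definition of $M$ and induction, each $r_i$ exists, lies in $L$, and represents $\elt{a_1\cdots a_i}$. Since
  also distinct letters represent distinct elements, Algorithm~\ref{alg:wp} is correct. For $i \geq 2$, the minimum in
  step~2 is taken over all representatives in $L$ of $\elt{a_1\cdots a_i}$, so $|r_i| = \ell(\elt{a_1\cdots a_i})$. By
  Lemma~\ref{lem:length}, every $r_i$ and every $a_i\alpha$ has length at most $\lambda = 2cd\,n^{1+\log c}$.

  To find $r_i$, run the CYK algorithm on $r_{i-1}\#_1(a_i\alpha)\#_2$ followed by $j$ wildcards, for $j = 1,2,\ldots$,
  until it succeeds. Here the entry for a wildcard is initialized with all non-terminals that derive a letter of $A$. The
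  usual recursion then finds the non-terminals that derive some word matching each interval, and back-pointers recover
  such a word. Counting step~3, there are at most $n\lambda$ runs, each on a string of length at most $3\lambda + 2$. Each
  run takes cubic time, so the total is $\bigO(n\lambda^4) = \bigO(n^{5+4\log c})$.
\end{proof}

The statement of \cite[Theorem~7.1]{cp} speaks of time polynomial in $n$ and the size of the grammar, and the discussion
after its proof notes that the exponent depends on $\Sigma$. Theorem~\ref{thm:wp} proves the result in that sense. The
next proposition shows that the stronger reading, with one polynomial for all structures, would imply
$\mathrm{P} = \mathrm{NP}$. It uses the standard encoding of subset sum by unary grammars; compare \cite{pr}.

\begin{proposition}
  \label{prop:hard}
  The word problem is $\mathrm{NP}$-hard when $\Sigma$ is part of the input, even for a fixed alphabet, a fixed language
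  $L$, and a fixed pair of words.
\end{proposition}

\begin{proof}
  Given positive integers $k_1,\ldots,k_m$ and $N \geq 2$ in binary, it is $\mathrm{NP}$-hard to decide whether $N$ is
  the sum of some of the $k_i$ \cite{karp}. This asks whether $t^N$ lies in
  $K = \set{\varepsilon,t^{k_1}}\cdots\set{\varepsilon,t^{k_m}}$. Repeated squaring gives grammars for $K$ and
  $\set{t^N}$ in polynomial time.

  Let $D = \set{t,x}$, $I = D^*xKxD^*$, and $S = D^+/I$. Add a letter $y$ representing $\elt{t^N}$, and take
  $L = D^+ \cup \set{y}$. No power of $t$ lies in $I$, so the three letters represent distinct elements. Moreover,
  multiplying a word on either side by a power of $t$ does not affect whether it lies in $I$. By \eqref{eq:rees}, the
  table for $L$ is therefore the union of the table $M_I$ of Lemma~\ref{lem:rees}(1) with
  \begin{gather*}
    \gset{y\#_1v\#_2v^\rev t^N}{v \in D^+} \;\cup\; y\#_1I\#_2I^\rev, \\
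    \gset{u\#_1y\#_2t^Nu^\rev}{u \in D^+} \;\cup\; I\#_1y\#_2I^\rev, \\
    \set{y\#_1y\#_2t^{2N}} \;\cup\; \cut(\set{t^N})\,\#_2\,y.
  \end{gather*}
  A grammar for each part can be written down in polynomial time. Finally, $xx \in I$, so $\elt{xyx} = \elt{xx}$ if and
  only if $xt^Nx \in I$, which holds if and only if $t^N \in K$.
\end{proof}

\section{Open problems}
\label{sec:open}

Cain \& Pfeiffer ask whether the exponent in the time bound can be made independent of $\Sigma$ \cite[\S~7]{cp}.
Proposition~\ref{prop:hard} does not exclude this, since the multiplicative constant could still depend on $\Sigma$.
Algorithm~\ref{alg:wp} would achieve such a bound, without modification, if the following question had a positive answer.

\begin{question}
  Is there an absolute constant $e$ such that $\ell(\elt{u}) = \bigO(|u|^e)$ in every word-hyperbolic structure, with the
  implied constant depending on the structure?
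\end{question}

\begin{thebibliography}{HKOT02}

\bibitem[BPS61]{bps}
Y.~Bar-Hillel, M.~Perles \& E.~Shamir.
On formal properties of simple phrase structure grammars.
\emph{Z. Phonetik Sprachwiss. Kommunikat.} 14 (1961), 143--172.

\bibitem[Ber79]{berstel}
J.~Berstel.
\emph{Transductions and Context-Free Languages}.
Teubner, 1979.

\bibitem[BCP19]{bcp}
T.~Brough, A.~J. Cain \& M.~Pfeiffer.
Context-free word problem semigroups.
In \emph{Developments in Language Theory}, Springer, 2019. arXiv:1903.10493.

\bibitem[CM12]{cm}
A.~J. Cain \& V.~Maltcev.
Context-free rewriting systems and word-hyperbolic structures with uniqueness.
\emph{Internat. J. Algebra Comput.} 22 (2012). arXiv:1201.6616.

\bibitem[CP16]{cp}
A.~J. Cain \& M.~Pfeiffer.
Decision problems for word-hyperbolic semigroups.
\emph{J. Algebra} 465 (2016), 287--321. Numbering follows arXiv:1303.1763.

\bibitem[DG11]{dahmani}
F.~Dahmani \& V.~Guirardel.
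The isomorphism problem for all hyperbolic groups.
\emph{Geom. Funct. Anal.} 21 (2011), 223--300.

\bibitem[DG04]{dg}
A.~Duncan \& R.~H. Gilman.
Word hyperbolic semigroups.
\emph{Math. Proc. Cambridge Philos. Soc.} 136 (2004), 513--524.

\bibitem[Gil02]{gilman}
R.~H. Gilman.
On the definition of word hyperbolic groups.
\emph{Math. Z.} 242 (2002), 529--541.

\bibitem[Gre68]{greibach}
S.~Greibach.
A note on undecidable properties of formal languages.
\emph{Math. Systems Theory} 2 (1968), 1--6.

\bibitem[HKOT02]{hkot}
M.~Hoffmann, D.~Kuske, F.~Otto \& R.~M. Thomas.
Some relatives of automatic and hyperbolic groups.
In \emph{Semigroups, Algorithms, Automata and Languages}, World Scientific, 2002, 379--406.

\bibitem[HT10]{ht}
M.~Hoffmann \& R.~M. Thomas.
Notions of hyperbolicity in monoids.
\emph{Theoret. Comput. Sci.} 411 (2010), 799--811.

\bibitem[HU79]{hu}
J.~E. Hopcroft \& J.~D. Ullman.
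\emph{Introduction to Automata Theory, Languages, and Computation}.
Addison--Wesley, 1979.

\bibitem[Kar72]{karp}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, Plenum, 1972, 85--103.

\bibitem[PR99]{pr}
W.~Plandowski \& W.~Rytter.
Complexity of language recognition problems for compressed words.
In \emph{Jewels are Forever}, Springer, 1999, 262--272.

\end{thebibliography}

\end{document}
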